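# A short proof of the tracking bound for fixed gain recursive estimators with discontinuous updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau, Kumar, Rásonyi and Sabanis showed that a stochastic approximation scheme with fixed gain $\lambda$, dependent data and a possibly discontinuous updating function stays within $O(\sqrt\lambda)$ of its averaged version, in $L^1$ and uniformly in time. We give a short proof that uses only calculus and the orthogonality of martingale differences. It shows that their conditional $L$-mixing hypothesis can be deleted.

## 1. The theorem and its known proof

Let $(\varepsilon_j)_{j\in\mathbb Z}$ be i.i.d., $\mathcal F_n=\sigma(\varepsilon_j:j\le n)$ and $X_n=g(\varepsilon_n,\varepsilon_{n-1},\dots)\in\mathbb R^q$. Let $D\subset\mathbb R^N$ be bounded and open, let $H:D\times\mathbb R^q\to\mathbb R^N$ be bounded and measurable, and put $G(x)=EH(x,X_0)$. Consider

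$$\theta_{t+1}=\theta_t+\lambda H(\theta_t,X_{t+1}),\qquad z_{t+1}=z_t+\lambda G(z_t),\qquad \theta_0=z_0=\xi. \tag{1}$$

Write $H_n(x)=H(x,X_n)$ and $Y_n(x)=H_n(x)-G(x)$. Let $\varphi_s$ be the flow of $\dot y=G(y)$, and let $S(V,d)$ be the open $d$-neighbourhood of a set $V$. Primes on functions denote derivatives in the space variable.

The hypotheses of [1] are the following. We use the numbering of the arXiv version.

1. **Smoothness** (Assumption 3.2). $G$ is $C^2$ with bounded first and second derivatives.
2. **Stability** (Assumption 3.3). There are open sets $\emptyset\ne D_\xi\subset D_y\subset D_\theta\subset D_{\bar y}\subset D$ and $d,d'>0$ such that, for all $s\ge0$,
$$\varphi_s(D_\xi)\subset D_y,\quad S(D_y,d)\subset D_\theta,\quad \varphi_s(D_\theta)\subset D_{\bar y},\quad S(D_{\bar y},d')\subset D.$$
Moreover, $G$ has a zero, and for some $M,\alpha>0$ we have $|\varphi_s'(x)|\le Me^{-\alpha s}$ for all $x\in D$ and $s\ge0$.
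3. **Conditional Lipschitz continuity.** $E[\,|H_{n+1}(x)-H_{n+1}(y)|\mid\mathcal F_n]\le K|x-y|$ almost surely.
4. **Forgetting** (Assumption 3.4). $E\sup_{x\in D}\sum_{k>n}|E[Y_k(x)\mid\mathcal F_n]|<\infty$.
5. **Mixing.** The field $H_n(x)$ is uniformly conditionally $L$-mixing of order $(r,1)$ for some $r>2$. Our proof does not need the definition.

Conditional expectations involving a parameter are computed from regular conditional laws, and the null set in hypothesis 3 does not depend on $x,y$. Thus $\mathcal F_n$-measurable parameters may be substituted. This is how [1] uses and verifies these hypotheses; see also §5.3.

**Theorem A** ([1, Theorem 3.6]). *Assume hypotheses 1–5 and let $\xi\in D_\xi$. If $d,d'$ are large enough and $\lambda$ is small enough, then $\theta_t,z_t\in D_\theta$ for all $t$, and*
$$E|\theta_t-z_t|\le C\sqrt\lambda$$
*with $C$ independent of $t$ and $\lambda$.*

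The proof in [1] takes $d>2MB/\alpha$, where $B$ bounds $|H|$ and $|G|$ (Lemma 6.8 there). It follows Gerencsér's method for continuous updates [3, 4] and uses:

- a conditional maximal inequality, derived from the moment inequalities for $L$-mixing processes in [2];
- a lemma on substituting random parameters into conditionally $L$-mixing fields;
- exponential stability of the Euler scheme, quoted from [4];
- an auxiliary recursion restarted at intervals of order $1/\lambda$, with Gronwall's lemma between restarts;
- a telescoping sum over the restarts;
- a separate continuous-time perturbation formula, to keep the iterates in $D_\theta$.

I know of no other proof of Theorem A. Later work in this setting keeps the same apparatus. Barkhagen et al. [5, Appendix B] extend the moment inequalities to more general filtrations, following [2]. Rásonyi and Tikosi [6] adapt the method to the Kiefer–Wolfowitz algorithm. Other analyses, such as [7, 8, 9] and the recent elementary one in [10], assume Markov or martingale-difference noise and do not cover Theorem A.

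**What is new.** Of the six ingredients above, our proof keeps only a telescoping sum. It uses no lemma of [1] and no mixing theory. It also proves more:

- Hypothesis 5 is dropped. This is a strict weakening (§5.2).
- Any $d'>0$ and any $d>M\sup|H-G|/\alpha$ suffice. Section 5.1 explains why lowering the threshold matters.
- For arbitrary $d>0$, the estimate holds up to the exit time from $D_\theta$.

The idea is to freeze the parameter on blocks of length $m$. For a frozen parameter, boundedness and forgetting already control the variance. In total, freezing costs $O(\lambda m)$, the conditional means of the block sums cost $O(1/m)$, and the remaining martingale costs $O(\sqrt\lambda)$. We therefore take $m\approx\lambda^{-1/2}$.

The individual devices are classical. Telescoping along the flow is "Lady Windermere's fan" [11], a discrete form of Alekseev's formula; see [8, 9] for its use in stochastic approximation. Intermediate time scales are standard in averaging theory [12]. Condition (H4) below is of the type used in Gordin's martingale method [13].

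## 2. Statement

From now on $(\mathcal F_n)$ is any filtration, $(X_n)$ is any adapted process, and $D$ is any open set. The function $H$ is measurable, and $G:D\to\mathbb R^N$ is a given function. We assume:

- **(H1)** $|H|,|G|\le B$, and $G$ is $C^2$ with $|G'|,|G''|\le L$.
- **(H2)** The flow $\varphi_s:D\to D$ satisfies $|\varphi_s'|\le Me^{-\alpha s}$ for all $s\ge0$, where $\alpha>0$.
- **(H3)** For all $n$ and all $D$-valued $\mathcal F_n$-measurable $u,v$,
$$E|H_{n+1}(u)-H_{n+1}(v)|\le K\,E|u-v|.$$
- **(H4)** For all $n,\ell$ and all $D$-valued $\mathcal F_n$-measurable $u$,
$$E\Big|E\Big[\sum_{k=n+1}^{n+\ell}Y_k(u)\,\Big|\,\mathcal F_n\Big]\Big|\le A.$$
- **(H5)** For some $d,d'>0$, an open set $U$ contains the $d$-neighbourhood of the orbit $\{\varphi_s(\xi):s\ge0\}$, and $S(U,d')\subset D$.

Define $\theta_t,z_t$ by (1), holding either sequence constant if it ever leaves $D$. Put
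$$\tau=\inf\{t:\theta_t\notin U\},\qquad b=\sup|H-G|\le 2B.$$

**Theorem B.** *Assume (H1)–(H5). There is a constant $C$, depending only on $B,L,M,\alpha,K,A$, such that the following hold for all sufficiently small $\lambda$.*

*(a) $z_t\in U$ for all $t$. If $d>Mb/\alpha$, then also $\theta_t\in U$ for all $t$, that is, $\tau=\infty$.*

*(b) $E\big[|\theta_t-z_t|\,1_{\{t\le\tau\}}\big]\le C\sqrt\lambda$ for all $t$.*

## 3. Proof of Theorem B

Throughout, $\lambda\le1$ is so small that $\delta:=2B\sqrt\lambda<d'$.

### Step 1. Two elementary bounds

Let $u$ be $D$-valued and $\mathcal F_n$-measurable. Expand the square, condition the $j$-th cross term on $\mathcal F_j$, and use $|Y_j|\le2B$ and (H4) at time $j$:

$$
\begin{aligned}
E\Big|\sum_{j=n+1}^{n+\ell}Y_j(u)\Big|^2
&=\sum_{j=n+1}^{n+\ell}E\Big[|Y_j(u)|^2+2\Big\langle Y_j(u),\,E\Big[\sum_{k=j+1}^{n+\ell}Y_k(u)\,\Big|\,\mathcal F_j\Big]\Big\rangle\Big]\\
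&\le 4B(B+A)\,\ell .
\end{aligned}\tag{2}
$$

Next, differentiate the variational equation $\partial_s\varphi_s'=G'(\varphi_s)\varphi_s'$ in $x$. This gives
$$\partial_s\varphi_s''=G'(\varphi_s)\varphi_s''+G''(\varphi_s)[\varphi_s',\varphi_s'],\qquad \varphi_0''=0.$$
By variation of constants and (H2),

$$|\varphi_s''(x)|=\Big|\int_0^s\varphi_{s-r}'(\varphi_r(x))\,G''(\varphi_r(x))[\varphi_r'(x),\varphi_r'(x)]\,dr\Big|\le\frac{LM^3}{\alpha}e^{-\alpha s}. \tag{3}$$

### Step 2. Telescoping

Fix $t$ and an integer $m$ with $1\le m\le2\lambda^{-1/2}$. Cut $[0,t]$ into blocks, counting backwards from $t$, at the points $n_i=\max(t-im,0)$. For $0\le i<\lceil t/m\rceil$, block $i$ runs from $n_{i+1}$ to $n_i$. Put
$$\ell_i=n_i-n_{i+1}\le m,\qquad u_i=\theta_{n_{i+1}},\qquad f_i=\varphi_{\lambda im},\qquad w_i=e^{-\alpha\lambda im}.$$
Summing a geometric series gives

$$W:=\sum_i w_i\le1+\frac1{\alpha\lambda m}. \tag{4}$$

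Let $\Omega_i=\{\theta_{n_{i+1}}\in U\}$. On $\Omega_i$, the closed ball of radius $\delta$ about $u_i$ lies in $D$. Since $B\lambda m\le\delta$, this ball contains $\theta_k$ for $n_{i+1}\le k\le n_i$, and $\varphi_s(u_i)$ for $0\le s\le\lambda\ell_i$. All mean value and Taylor estimates below take place in this ball.

On $\Omega_i$ define
$$\Delta_i=f_i(\theta_{n_i})-f_i(\varphi_{\lambda\ell_i}(u_i))=\varphi_{\lambda(t-n_i)}(\theta_{n_i})-\varphi_{\lambda(t-n_{i+1})}(\theta_{n_{i+1}}).$$
If $t\le\tau$, then every $\Omega_i$ occurs, and the sum telescopes:

$$\theta_t-\varphi_{\lambda t}(\xi)=\sum_i\Delta_i\qquad\text{on }\{t\le\tau\}. \tag{5}$$

### Step 3. The choice $m=1$ gives (a)

For $\theta_k\in U$,
$$|\theta_{k+1}-\varphi_\lambda(\theta_k)|=\Big|\lambda Y_{k+1}(\theta_k)+\int_0^\lambda\big[G(\theta_k)-G(\varphi_s(\theta_k))\big]ds\Big|\le\lambda(b+LB\lambda).$$
Since $|f_i'|\le Mw_i$, (4) and (5) give
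$$|\theta_t-\varphi_{\lambda t}(\xi)|\le M(b+LB\lambda)(\lambda+1/\alpha)\qquad\text{on }\{t\le\tau\}.$$
If $d>Mb/\alpha$ and $\lambda$ is small, the right side is less than $d$. By (H5), $\tau=t$ is then impossible for every $t$, so $\tau=\infty$.

The same argument applies with $G$ in place of $H$, in which case $b=0$. Hence, for small $\lambda$ and all $t$,

$$z_t\in U,\qquad |z_t-\varphi_{\lambda t}(\xi)|\le MLB(1+1/\alpha)\lambda. \tag{6}$$

### Step 4. The choice $m=\lceil\lambda^{-1/2}\rceil$ gives (b)

Implied constants depend only on $B,L,M,\alpha,K,A$. Both $m$ and, by (4), $W$ are $O(\lambda^{-1/2})$.

Off $\Omega_i$, set $\Delta_i=0$ and redefine $u_i=\xi$. Put
$$J_i=1_{\Omega_i}f_i'(u_i),\qquad S_i=\sum_{n_{i+1}<k\le n_i}Y_k(u_i),\qquad R_i=\Delta_i-\lambda J_iS_i .$$
Then $u_i$ and $J_i$ are $\mathcal F_{n_{i+1}}$-measurable, $|J_i|\le Mw_i$, and $R_i=0$ off $\Omega_i$.

On $\Omega_i$, expand both terms of $\Delta_i$ about $u_i$. By (3),
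$$\Delta_i=J_i\big(\theta_{n_i}-\varphi_{\lambda\ell_i}(u_i)\big)+O(w_i\delta^2).$$
By (1) and the differential equation,
$$\theta_{n_i}-\varphi_{\lambda\ell_i}(u_i)=\lambda S_i+\lambda\sum_{k=n_{i+1}}^{n_i-1}\big[H_{k+1}(\theta_k)-H_{k+1}(u_i)\big]+\int_0^{\lambda\ell_i}\big[G(u_i)-G(\varphi_s(u_i))\big]ds.$$

The integrand has norm at most $L\delta$. Each bracket in the sum has $L^1$ norm at most $K\delta$ on $\Omega_i$. To see this, apply (H3) to the $\mathcal F_k$-measurable pair that equals $(\theta_k,u_i)$ on $\Omega_i$ and $(\xi,\xi)$ elsewhere. Therefore
$$E|R_i|=O\big(w_i(\delta^2+\lambda m\delta)\big)=O(\lambda w_i).$$

Now let $\bar S_i=E[S_i\mid\mathcal F_{n_{i+1}}]$ and write
$$\sum_i\Delta_i=\sum_iR_i+\lambda\sum_iJ_i\bar S_i+\lambda\sum_iJ_i(S_i-\bar S_i).$$
By (H4), $E|\bar S_i|\le A$. So the first two terms have $L^1$ norm $O(\lambda W)=O(\sqrt\lambda)$.

The summands of the third term, taken in chronological order, are martingale differences. By orthogonality and (2),
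$$E\Big|\lambda\sum_iJ_i(S_i-\bar S_i)\Big|^2\le\lambda^2M^2\sum_iw_i^2\,E|S_i|^2=O(\lambda^2mW)=O(\lambda).$$
Thus $E|\sum_i\Delta_i|=O(\sqrt\lambda)$. Together with (5) and (6), this proves (b). ∎

## 4. Proof of Theorem A, without hypothesis 5

Hypothesis 1 and the boundedness of $H$ give (H1). Hypothesis 2 gives (H2), and it gives (H5) with $U=D_\theta$. Substituting $u,v$ into hypothesis 3 and taking expectations gives (H3).

For $\mathcal F_n$-measurable $u$,
$$\Big|E\Big[\sum_{k=n+1}^{n+\ell}Y_k(u)\,\Big|\,\mathcal F_n\Big]\Big|\le\sup_{x\in D}\sum_{k>n}\big|E[Y_k(x)\mid\mathcal F_n]\big|.$$
The expectation of the right side is finite by hypothesis 4, and it does not depend on $n$ by stationarity. This gives (H4).

Take any $d'>0$ and any $d>Mb/\alpha$. This includes every $d>2MB/\alpha$. By Theorem B(a), $\theta_t,z_t\in D_\theta$ for all $t$ and $\tau=\infty$. Theorem B(b) then reads $E|\theta_t-z_t|\le C\sqrt\lambda$. ∎

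## 5. Remarks on the hypotheses

Nothing in this section is used in the proofs above.

### 5.1. The size of $d$

The threshold $d>2MB/\alpha$ used in [1] can in fact never be met. Since $G(\varphi_s(x))=\varphi_s'(x)G(x)$, every orbit has length at most $MB/\alpha$. If the segment $[x,y]$ lies in $D$, then $|\varphi_s(x)-\varphi_s(y)|\to0$, so $|x-y|\le2MB/\alpha$. As $D$ contains a ball of radius $d$, we get $d\le MB/\alpha$.

Our proof does not exploit this. The threshold $Mb/\alpha$ involves the size of the noise $H-G$ rather than the size of $H$, and the next example meets it. Theorem B(b) needs no threshold.

### 5.2. An example in which hypothesis 5 fails

Let the $\varepsilon_j$ be standard normal, let $\beta>3/2$, and put
$$X_n=\sum_{j\ge0}(j+1)^{-\beta}\varepsilon_{n-j},\qquad H_n(x)=\tfrac12-x-1_{\{X_n\le x\}}.$$
This is a penalised median estimator. The function $G$ is smooth, with $G'\le-1$ and $G(1)<0<G(-1)$. So $M=\alpha=1$ and $b\le1$. Hypotheses 1 and 2 hold with
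$$D_\xi=D_y=(-1,1),\quad D_\theta=D_{\bar y}=(-3,3),\quad D=(-4,4),\quad d=2,\quad d'=1.$$

For $k\ge1$, write $X_{n+k}=P+R$, where $R=E[X_{n+k}\mid\mathcal F_n]$. Then $P$ is independent of $\mathcal F_n$ and has density at most $1$. This gives hypothesis 3 with $K=2$. It also gives
$$\sup_x|E[Y_{n+k}(x)\mid\mathcal F_n]|\le|R|+E|R|.$$
Since $E|R|=O(k^{1/2-\beta})$ is summable, hypothesis 4 holds. The conclusion of Theorem A therefore holds for every $\beta>3/2$. For comparison, [1, Corollary 4.16] requires $\beta>5/2$.

For $3/2<\beta\le5/2$, hypothesis 5 fails. Let $I_k=1_{\{X_{2k}\le0\}}$, and let $\mathcal G_k$ be generated by all $\varepsilon_j$ except $\varepsilon_1,\dots,\varepsilon_k$. By the definition in [1, §2], hypothesis 5 implies $\sum_kE\gamma_k<\infty$, where
$$\gamma_k=E\big[\,|I_k-E[I_k\mid\mathcal G_k]|^r\,\big|\,\mathcal F_0\big]^{1/r}.$$

The contribution of $\varepsilon_1,\dots,\varepsilon_k$ to $X_{2k}$ has standard deviation $s_k\asymp k^{1/2-\beta}$. On the event $\{|E[X_{2k}\mid\mathcal G_k]|\le s_k\}$ we have $|I_k-E[I_k\mid\mathcal G_k]|\ge\Phi(-1)$, where $\Phi$ is the standard normal distribution function. Given $\mathcal F_0$, this event has probability at least $cs_k$ whenever $|E[X_{2k}\mid\mathcal F_0]|\le1$. The latter condition has probability bounded away from zero. Hence $E\gamma_k\ge c'k^{-(\beta-1/2)/r}$, which is not summable for any $r>2$.

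### 5.3. Conventions

*Null sets.* Hypothesis 3 must allow random parameters, as it does in the estimate of $S_1$ in [1]. To see why, let the $\varepsilon_j$ be uniform on $[-1,1]$, and let $X_n$ encode the whole past. Let $V_n$ be the set of finite rational combinations of $1,\varepsilon_n,\varepsilon_{n-1},\dots$ in which $\varepsilon_n$ has a nonzero coefficient. Put
$$H_{n+1}(x)=-x+\varepsilon_{n+1}+1_{\{x\in V_n\}}.$$
For each fixed $x$, the indicator vanishes almost surely. So hypotheses 1–5 would hold on a large interval $D$ if null sets could depend on the parameters. But for $\xi=0$ and rational $\lambda\in(0,1)$, we have $\theta_n\in V_n$ for all $n\ge1$. Then $E\theta_n\to1$, while $z_n=0$.

*The supremum in hypothesis 4.* The estimate of $S_3$ in [1] inserts a parameter that varies with $k$. As written, that step needs the supremum inside the sum. Our parameter is frozen, so hypothesis 4 suffices as stated.

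*The domain of the flow.* Hypothesis 2 bounds $\varphi_s'(x)$ for all $x\in D$ and $s\ge0$, which presupposes that solutions stay in $D$. The result is unchanged if the bound is assumed only while they do.

Indeed, let $\rho=d'/(2M)$ and $x\in D_\theta$. As long as the flow is defined on the closed $\rho$-ball about $x$, it maps that ball to within $d'/2$ of $\varphi_s(x)\in D_{\bar y}$. The image thus stays in a fixed compact subset of $D$, so the flow is defined on the ball for all time. Now apply Theorem B with $\rho$ in place of $d'$, and with the open invariant set $\bigcup_{s\ge0}\varphi_s(S(D_\theta,\rho))$ in place of $D$.
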